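# How much $q\bar q$ coherence survives in $e^-e^+\to VX$ and $e^-e^+\to VhX$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coherent fragmentation has been predicted to give $\rho_{1,-1}=(1-\rho_{00})\,\rho_{+-;-+}(q\bar q)$ for vector mesons in two-jet events. We show that in QCD, at leading power and to all orders in $\alpha_s$, this expression is multiplied by a real factor $\kappa$ which depends on the event selection. For a selection of efficiency $\epsilon$, factorization and positivity imply $|\kappa|\le\sin(\pi\epsilon)/(\pi\epsilon)$, and this bound is optimal. The factor vanishes for cuts on thrust and on the energy and transverse momentum of the meson, but it can survive a cut on the acollinearity with a second hadron. For $D^*$ and $B^*$, in the heavy-quark limit, we then obtain $\rho_{1,-1}$ of the accepted events from the $\cos2\phi$ asymmetry of the rejected ones, with no free parameter. For light mesons the same asymmetry gives an upper bound.

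## 1 Introduction

The $q\bar q$ pair created in $e^-e^+$ annihilation is a coherent superposition of two helicity configurations. It has long been asked whether this coherence can be seen in the polarization of a single hadron. Anselmino [1], following Refs. [2, 3], gave the prediction

$$
\rho_{1,-1}(V)\simeq[1-\rho_{00}(V)]\;\rho_{+-;-+}(q\bar q),\tag{1}
$$

averaged over valence flavours, for vector mesons with large energy fraction $z$ and small $p_T$ in two-jet events. As a separate topic, Ref. [1] discusses the quark analysing power introduced by Collins [4].

We find that the two effects are tied together: the coherence shows up in $V$ only if the event selection analyses the transverse spin of the other quark. Section 2 replaces Eq. (1) with a formula valid for every factorizable two-jet selection, Eq. (11), and gives the optimal bound on the new factor in it, Eqs. (15) and (16). Section 3 determines that factor for heavy mesons, Eq. (26), and bounds it for light ones, Eq. (29).

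No hadronization model is used. The inputs are leading-power factorization, positivity of the factors where we say so, and spin symmetry for heavy mesons. A weaker bound, Eq. (5), needs none of them.

## 2 $\rho_{1,-1}(V)$ in two-jet events

Equation (1) was derived in Ref. [3] from $SU(6)$-like selection rules and the assumption that the unobserved system is spinless. In the inclusive parton model, on the other hand, $\rho_{1,-1}$ is absent at leading twist [5]. Positivity bounds on spin-one fragmentation functions are also known [6]. These later results do not give the value of $\rho_{1,-1}$ in a selected sample of events, which is the case Eq. (1) was meant for.

We work in the c.m. frame, with the third axis along $V$ and the beam in the 1–3 plane at an angle $\theta$. Both $\theta$ and $z$ are fixed, with $(1-z)s\gg\Lambda_{\rm QCD}^2$. We write $r_q\equiv\rho_{+-;-+}(q\bar q)$. For photon exchange and at the $Z$ pole one has [1]

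$$
r_q^\gamma=\frac12\,\frac{\sin^2\theta}{1+\cos^2\theta},\qquad 
r_q^Z\simeq\frac{(g_V^2-g_A^2)_q}{(g_V^2+g_A^2)_q}\;r_q^\gamma .\tag{2}
$$

A *selection* is a function $0\le w(X)\le1$ of the other final particles, taken before weak decays, which gives the probability of accepting the event. It makes no use of the beam direction or of the decay angles of $V$. It is invariant under rotations about the third axis and under reflections in planes containing that axis. The accepted cross-section is a matrix $\sigma_{\lambda\lambda'}[w]$ in the helicity of $V$, and $\rho=\sigma/{\rm Tr}\,\sigma$.

**An exact expression for the coherent term**

Consider the current $g_RJ^R+g_LJ^L$ of one flavour, at lowest order in the electroweak couplings. Let $|\chi;m,\lambda\rangle$, with $\chi=R,L$, be the vector in the space of states $X$ whose components are $\langle V_\lambda X|J^\chi_m|0\rangle$. Here $m$ is the spin projection of the virtual boson, so this vector has $J_3=m-\lambda$.

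Since $w$ commutes with $J_3$, only the interference of $m=1$ with $m=-1$ contributes to $\sigma_{1,-1}$. The part proportional to $g_Rg_L\propto g_V^2-g_A^2$, which is the one in Eq. (1), is governed by

$$
C[w]=\langle L;-1,-1|w|R;1,1\rangle+\langle R;-1,-1|w|L;1,1\rangle .\tag{3}
$$

The reflection $Y$ in the 1–3 plane exchanges $R$ with $L$ and reverses $m$ and $\lambda$. The signs coming from the current and from the meson cancel, so that $|L;-1,-1\rangle=Y|R;1,1\rangle$, and likewise with $R\leftrightarrow L$. We define

$$
\kappa=\frac{C[w]}{T[w]},\qquad 
C[w]=\sum_\chi\langle\chi;1,1|Yw|\chi;1,1\rangle,\qquad
T[w]=\sum_{\chi,\,\lambda=\pm1}\langle\chi;1,\lambda|w|\chi;1,\lambda\rangle .\tag{4}
$$

On states with $J_3=0$ one has $Y=P_X(-1)^{S_X}$, where $P_X$ and $S_X$ are the parity and spin of $X$. Thus $C$ is the rate for natural-parity recoil minus that for unnatural-parity recoil, and $|C[w]|\le T[w]$. The sign $(-1)^{S_X}$ already appears in Ref. [3], where it is replaced by $+1$. Equation (1) amounts to $\kappa=1$.

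The rejected events also form a selection, $1-w$, so $|C[1]-C[w]|\le T[1]-T[w]$. With $\epsilon_0=T[w]/T[1]$ and $\kappa_{\rm incl}=C[1]/T[1]$ this gives, for any selection,

$$
|\kappa|\le\frac{1-\epsilon_0+|\kappa_{\rm incl}|}{\epsilon_0}.\tag{5}
$$

In collinear factorization, currents of opposite chirality cannot interfere on one massless quark line. Hence $\kappa_{\rm incl}$ consists only of power corrections and of diagrams with the currents on different quark lines, which start at order $\alpha_s^2$. Up to these terms, $\kappa=1$ requires rejecting at least half of the events. Two-jet factorization leads to a much stronger conclusion.

**The factorized cross-section**

At leading power a two-jet final state consists of the collinear particles $X_1$ accompanying $V$, the opposite collinear particles $X_2$, and soft particles $X_s$. We specify $X_1$ relative to the direction of $V$, and $X_2$ relative to its own total momentum, whose direction is then fixed by momentum conservation. The cross-section is

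$$
\sigma_{\lambda\lambda'}[w]=\sum_q\sigma_q\sum_{\alpha,\alpha'}\rho^q_{\alpha\alpha'}\int dX_1\,dX_2\,dX_s\;w\;
\Delta^{\lambda\lambda'}_{\alpha\alpha'}(X_1)\,\bar\Delta_{\alpha\alpha'}(X_2)\,S(X_s).\tag{6}
$$

This is the standard two-jet factorization formula with the spin indices left open. See Ref. [7] for back-to-back hadrons, and Ref. [8] for the effective-theory derivation with a generic measurement. We take it as our starting point, and call a selection *factorizable* when it applies.

The sum runs over the quarks and antiquarks which can start the jet containing $V$. Chirality conservation forces $q$ and $\bar q$ to have the same spin projection $\alpha=\pm\frac12$ on the third axis. Their density matrix has $\rho^q_{++}+\rho^q_{--}=1$ and $\rho^q_{+-}=r_q$. Hard corrections are common to the two configurations and are contained in $\sigma_q$, apart from singlet terms which shift the couplings in $\rho^q$ at order $\alpha_s^2$.

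The functions $\Delta$ and $\bar\Delta$ are products of a fragmentation amplitude and a conjugate one, summed over unobserved spins. We suppress their flavour index. By *positivity* we mean that they are non-negative matrices and that $S\ge0$. This is the assumption underlying Ref. [6]. We list it separately because subtractions can spoil it for renormalized factors [9].

Each factor is separately covariant. Under a rotation $R_\varphi$ about its axis, $S$ is invariant and

$$
\Delta^{\lambda\lambda'}_{\alpha\alpha'}(R_\varphi X_1)=e^{i\varphi(\alpha-\alpha'-\lambda+\lambda')}\Delta^{\lambda\lambda'}_{\alpha\alpha'}(X_1),\qquad
\bar\Delta_{\alpha\alpha'}(R_\varphi X_2)=e^{i\varphi(\alpha-\alpha')}\bar\Delta_{\alpha\alpha'}(X_2).\tag{7}
$$

Under the reflection, $S$ is again invariant and

$$
\Delta^{\lambda\lambda'}_{\alpha\alpha'}(YX_1)=(-1)^{\alpha-\alpha'+\lambda-\lambda'}\Delta^{-\lambda,-\lambda'}_{-\alpha,-\alpha'}(X_1),\qquad
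\bar\Delta_{\alpha\alpha'}(YX_2)=(-1)^{\alpha-\alpha'}\bar\Delta_{-\alpha,-\alpha'}(X_2).\tag{8}
$$

Rotating all three sets together leaves $w$ unchanged, so a term of Eq. (6) survives only if $\lambda-\lambda'=2(\alpha-\alpha')$. Set $t_\pm=\Delta^{11}_{\pm\pm}+\Delta^{-1,-1}_{\pm\pm}$ and $d_\pm=\bar\Delta_{\pm\pm}$. By Eq. (8) the integrals of $wS\,t_+d_+$ and $wS\,t_-d_-$ are equal. Therefore

$$
\sigma_{11}+\sigma_{-1,-1}=\sum_q\sigma_qT_q,\qquad T_q[w]=\int wS\;\tfrac12\,(t_+d_++t_-d_-),\tag{9}
$$

$$
\sigma_{1,-1}=\sum_q\sigma_q\,r_q\,C_q,\qquad C_q[w]=\int wS\;\Delta^{1,-1}_{+-}\,\bar\Delta_{+-}.\tag{10}
$$

The reflection turns the product $\Delta^{1,-1}_{+-}\bar\Delta_{+-}$ into its complex conjugate, so $C_q$ is real. Dividing Eq. (10) by Eq. (9) we obtain

$$
\boxed{\;\rho_{1,-1}(V)=[1-\rho_{00}(V)]\sum_qf_q\,\kappa_q\;\rho_{+-;-+}(q\bar q),\qquad\kappa_q=C_q/T_q\;}\tag{11}
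$$

where $f_q=\sigma_qT_q/\sum_{q'}\sigma_{q'}T_{q'}$ is the share of flavour $q$ among the accepted mesons of helicity $\pm1$.

The dependence on $\theta$ and on the electroweak couplings found in Ref. [1] thus holds to all orders, without valence dominance or $SU(6)$. The normalization $\kappa_q$ depends on the selection, as we now discuss.

***a) Selections blind to the orientation of the opposite jet***

Suppose that $w$ is unchanged when $X_2$ alone is rotated. By Eq. (7), such a change of variables gives $C_q=e^{i\varphi}C_q$ for all $\varphi$, and hence

$$
\kappa_q=0 .\tag{12}
$$

Positivity is not needed here.

At leading power the thrust, the thrust axis and the hemisphere masses depend on $X_2$ only through its total four-momentum. Any cut on them, on $z$, or on the $p_T$ of $V$ with respect to the thrust axis is therefore of this type. These are the cuts under which Eq. (1) was expected to hold, and for them the coherent term is power suppressed.

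***b) Arbitrary factorizable selections***

Let $\Omega$ be a parent sample of type a) which contains all accepted events. One such sample is generated by rotating their $X_2$ through all angles. Define the efficiency $\epsilon=T_q[w]/T_q[\Omega]$, and on $\Omega$ set

$$
d\mu=\frac{S\,(t_+d_++t_-d_-)}{2\,T_q[\Omega]}\,dX_1dX_2dX_s,\qquad
A=\frac{2\,\Delta^{1,-1}_{+-}\bar\Delta_{+-}}{t_+d_++t_-d_-}.\tag{13}
$$

Positivity makes $\mu$ a probability measure. It also gives $|\Delta^{1,-1}_{+-}|^2\le t_+t_-$ and $|\bar\Delta_{+-}|^2\le d_+d_-$, so that $|A|\le1$. By construction $\epsilon=\int w\,d\mu$ and $\epsilon\kappa_q=\int w\,{\rm Re}A\,d\mu$.

When $X_2$ alone is rotated, $\mu$ is invariant and $A\to e^{i\varphi}A$. We may therefore average first over the circle of events $(X_1,R_\varphi X_2,X_s)$. Let $\bar w$ be the mean of $w$ on this circle, and let $w_*$ be the characteristic function of the arc $|\varphi-\varphi_0|\le\pi\bar w$. For any $\varphi_0$ one has, at each point,

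$$
(w-w_*)\,[\cos(\varphi-\varphi_0)-\cos\pi\bar w]\le0 .
$$

This is the usual "bathtub" argument [10]. Since $w$ and $w_*$ have the same mean, integration gives

$$
\int\frac{d\varphi}{2\pi}\,w\cos(\varphi-\varphi_0)\le\frac{\sin\pi\bar w}{\pi}.
$$

Choosing $\varphi_0=-\arg(\pm A)$ on each circle, we find

$$
\epsilon\,|\kappa_q|\le\frac1\pi\int d\mu\;|A|\,\sin\pi\bar w,\qquad\int\bar w\,d\mu=\epsilon .\tag{14}
$$

Now $|A|\le1$, and $\sin\pi x$ is concave on $[0,1]$. Jensen's inequality then yields

$$
\boxed{\;|\kappa_q|\le\frac{\sin\pi\epsilon}{\pi\epsilon}\;}\tag{15}
$$

For example, $|\kappa_q|\le0.64$ at $\epsilon=0.5$ and $|\kappa_q|\le0.11$ at $\epsilon=0.9$. The right-hand side is decreasing, so the bound also holds with the smaller efficiency $\epsilon_0$ of the whole inclusive sample. By concavity it also holds for $\sum_qf_q|\kappa_q|$, with the efficiency averaged over flavours.

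More can be said if the mean analysing power $a=\int|A|\,d\mu$ is known. Apply Jensen's inequality to Eq. (14) with the measure $|A|\,d\mu/a$. In this measure the mean of $\bar w$ is at most $\epsilon/a$, and that of $1-\bar w$ is at most $(1-\epsilon)/a$. Hence

$$
|\kappa_q|\le\frac{a}{\pi\epsilon}\,\sin\!\Big(\pi\min\Big\{\frac12,\;\frac\epsilon a,\;\frac{1-\epsilon}{a}\Big\}\Big).\tag{16}
$$

***c) Selections which reach the bounds***

Let $X_1$ and $X_2$ define uniformly distributed azimuths $\phi_1$ and $\phi_2$, and take

$$
\Delta^{11}_{++}=\Delta^{-1,-1}_{--}=\bar\Delta_{\pm\pm}=1,\qquad
\Delta^{1,-1}_{+-}=-ie^{-i\phi_1},\qquad\bar\Delta_{+-}=-ie^{i\phi_2}.\tag{17}
$$

The conjugate entries follow from hermiticity, and all others vanish. These matrices are non-negative, obey Eqs. (7) and (8), and give $A=-e^{i(\phi_2-\phi_1)}$. The cut $|\phi_2-\phi_1-\pi|\le\pi\epsilon$ then gives $\kappa_q=\sin(\pi\epsilon)/(\pi\epsilon)$. The cut $|\phi_2-\phi_1|\le\pi\epsilon$ gives the opposite value.

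To reach Eq. (16), let a fraction $a$ of the events be of this kind, and let the others be distinguishable from them and have $A=0$. On the first class accept an arc of relative length

- $\epsilon/a$, if $\epsilon\le a/2$;
- $1/2$, if $a/2\le\epsilon\le1-a/2$;
- $1-(1-\epsilon)/a$, if $\epsilon\ge1-a/2$.

Make up the remaining efficiency from the second class. Equality then holds in Eq. (16). Thus factorization, symmetry and positivity allow no better bounds, although QCD need not saturate them.

Altogether, Eq. (1) fails for every factorizable selection of non-zero efficiency. It is the limiting case of two perfect spin analysers and a vanishing acceptance.

## 3 $\rho_{1,-1}(V)$ in the process $e^-e^+\to V+h+X$

The simplest selection which is not of type a) requires a hadron $h$ nearly back to back with $V$. Such pairs show the Collins $\cos2\phi$ asymmetry [4, 11]. Their parton-model cross-section with tensor polarization is given in Ref. [12], and a string model of their spin correlations in Ref. [13]. Heavy-quark spin symmetry in fragmentation goes back to Ref. [14]. It was applied to Collins functions in Ref. [15], and recently to all polarized transverse-momentum-dependent functions in Ref. [16]. Our aim is to eliminate these unknown functions and relate $\rho_{1,-1}$ directly to measured rates.

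Let $h$ have energy fraction $z_h$, and let $\boldsymbol q_T=-\boldsymbol p_{hT}/z_h$, with azimuth $\phi$ measured from the beam plane. Then $\boldsymbol q_T=\boldsymbol k_1+\boldsymbol k_2+\boldsymbol k_s$. Here $\boldsymbol k_1$ and $\boldsymbol k_2$ are the transverse momenta of the two jets relative to $V$ and to $h$, and $\boldsymbol k_s$ is that of the soft particles.

We integrate over all other variables. Equations (7) and (8) then give $t_\pm=t(k_1)$, $d_\pm=d(k_2)$ and

$$
\Delta^{1,-1}_{+-}=-ie^{-i\phi_1}u_q(k_1),\qquad
\sum_\lambda\Delta^{\lambda\lambda}_{+-}=ie^{i\phi_1}c^V_q(k_1),\qquad
\bar\Delta_{+-}=-ie^{i\phi_2}c^h_{\bar q}(k_2),\tag{18}
$$

with $u$ and $c$ real. The $c$'s are Collins functions: a quark with direction $\hat{\boldsymbol p}$ and transverse polarization $\boldsymbol s$ fragments at the rate $d+c\;\boldsymbol s\cdot(\hat{\boldsymbol p}\times\hat{\boldsymbol k})$. The relative sign of the last two expressions arises because the jets move in opposite directions. Charge conjugation gives $c^h_{\bar q}=c^{\bar h}_q$.

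For $f=u,c$ define $\tilde f(b)=2\pi\int k\,dk\,J_1(bk)f(k)$, and let $\tilde S(b)$ be the Fourier transform of $S$. We introduce

$$
B_n[f,f'](q_T)=\int_0^\infty\frac{b\,db}{2\pi}\,J_n(bq_T)\,\tilde S(b)\,\tilde f(b)\,\tilde f'(b).\tag{19}
$$

As usual these integrals are taken to converge absolutely, being damped at large $b$. All Sudakov logarithms are included in $\sigma_q$ and in the integrand.

With the kernel $e^{-i\boldsymbol b\cdot\boldsymbol k}$, the Fourier transform of $e^{\pm i\phi_k}f(k)$ is $-ie^{\pm i\phi_b}\tilde f(b)$. The product $\Delta^{1,-1}_{+-}\bar\Delta_{+-}$ therefore becomes $\tilde u\,\tilde c$, and the product $\sum_\lambda\Delta^{\lambda\lambda}_{+-}\bar\Delta_{+-}$ becomes $-e^{2i\phi_b}\tilde c\,\tilde c$. Let $N(\boldsymbol q_T)=\sum_\lambda d\sigma_{\lambda\lambda}/d^2\boldsymbol q_T$ be the unpolarized pair rate. Transforming back, Eq. (6) gives

$$
\int\frac{d\phi}{2\pi}\,\frac{d\sigma_{1,-1}}{d^2\boldsymbol q_T}=\sum_q\sigma_q\,r_q\,B_0[u_q,c^h_{\bar q}],\tag{20}
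$$

$$
\int\frac{d\phi}{2\pi}\,e^{-2i\phi}\,N(\boldsymbol q_T)=\sum_q\sigma_q\,r_q\,B_2[c^V_q,c^h_{\bar q}].\tag{21}
$$

The coherent term and the Collins asymmetry thus contain the same element $r_q$.

The two Bessel transforms are related. From $(xJ_1)'=xJ_0$ and $(J_1/x)'=-J_2/x$ one has, for any cut $q_c$,

$$
\int_{q_T<q_c}\!d^2\boldsymbol q_T\,J_0(bq_T)=\frac{2\pi q_c}{b}\,J_1(bq_c)=\int_{q_T>q_c}\!d^2\boldsymbol q_T\,\frac{q_c^2}{q_T^2}\,J_2(bq_T).\tag{22}
$$

Both integrals converge absolutely, so the same equality holds with $B_0$ and $B_2$ in place of $J_0$ and $J_2$.

**$V=D^*,\,B^*$**

Consider mesons produced by the primary heavy quark, of mass $m$, with $\Lambda_{\rm QCD},\,q_c\ll m\ll\sqrt s$. The heavy spin $\alpha$ then decouples, and the corrections at the scale $m$ are a spin-independent factor [14–16]. The spin relations we need are contained in Refs. [15, 16]. We rederive them to fix the phases.

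The amplitude to produce a meson of spin $J$ is $\sum_\nu\langle J\lambda|\alpha\nu\rangle\,a_\nu(X)$, where $\nu=\pm\frac12$ is the spin of its light constituents. Set $\ell_{\nu\nu'}=\sum_Xa_\nu a_{\nu'}^*$. The Clebsch–Gordan coefficients give

$$
\Delta^{1,-1}_{+-}=\ell_{+-},\qquad
\Delta^{00}_{+-}=\tfrac12\,\ell_{+-}^*,\qquad
\Delta^{11}_{+-}=\Delta^{-1,-1}_{+-}=0,\qquad t=\ell_{++}=\ell_{--}.\tag{23}
$$

For the pseudoscalar partner $P$ they give $\Delta_{+-}=-\frac12\ell^*_{+-}$. Comparing with Eq. (18), and writing $d^V$ and $d^P$ for the unpolarized rates, we have

$$
c^V=-c^P=\tfrac12\,u,\qquad d^V=3\,d^P=\tfrac32\,t .\tag{24}
$$

Now accept the pairs with $q_T<q_c$. Equations (20)–(22), with $u=2c^V$, give

$$
\sigma_{1,-1}=2\,\sigma_qr_q\!\int_{q_T<q_c}\!\!d^2\boldsymbol q_T\,B_0[c^V,c^h]
=2\int_{q_T>q_c}\!\!d^2\boldsymbol q_T\,\frac{q_c^2}{q_T^2}\,e^{-2i\phi}\,N(\boldsymbol q_T).\tag{25}
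$$

We divide by the accepted rate and take the real part. In terms of event counts the result is

$$
\boxed{\;{\rm Re}\,\rho_{1,-1}(V)\Big|_{q_T<q_c}=\frac{2}{N_{\rm accepted}}\sum_{\rm rejected\ pairs}\frac{q_c^2}{q_T^2}\,\cos2\phi\;}\tag{26}
$$

The imaginary part follows on replacing $\cos2\phi$ with $-\sin2\phi$.

Equation (26) is our replacement for the $D^*$ prediction of Ref. [1]. The left side is measured from the decay of $V$, while the right side involves only the momenta of $V$ and $h$. The couplings, the Sudakov factors and the fragmentation functions have all cancelled, and positivity has not been used. The relation holds for any prompt hadron $h$, and for any range of $z$, $z_h$ and $\theta$.

The corrections are powers of $\Lambda_{\rm QCD}/m$, $q_c/m$ and $m/\sqrt s$. They include the rejected pairs with $q_T\gtrsim m$, whose weight is of order $q_c^2/m^2$ or smaller. For charm these corrections need not be small.

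**The sign of the effect**

Take $h=\bar V$ or $h=\bar P$, with $z_h=z$. By Eq. (24) and charge conjugation, $c^h_{\bar q}=u/2$ in the first case and $-u/2$ in the second. For the smooth selection $w=\exp(-q_T^2/q_c^2)$, Eq. (20) gives

$$
C_q=\pm\frac{q_c^2}{4}\int_0^\infty b\,db\;e^{-b^2q_c^2/4}\,\tilde S(b)\,\tilde u(b)^2 .\tag{27}
$$

The soft factor $\tilde S$ is the exponential of a real function, and we divide it symmetrically between the jets [7]. The integral is therefore strictly positive unless the heavy-quark Collins function vanishes identically.

The accepted rates for the two tags are in the ratio $3:1$. For the $\bar V$ tag, positivity gives $|u|\le t$ and so $|A|\le\frac13$ in Eq. (14). It follows that

$$
\kappa_{V\bar P}=-3\,\kappa_{V\bar V},\qquad0\le\kappa_{V\bar V}\le\frac13\,\frac{\sin\pi\epsilon}{\pi\epsilon}.\tag{28}
$$

For photon exchange, $\rho_{1,-1}(D^*)$ is thus positive opposite a $\bar D^*$ and negative opposite a directly produced $\bar D$. At the $Z$ pole both signs are reversed. In $D^*\bar D$ events the sign is opposite to that of Eq. (1), and in $D^*\bar D^*$ events the size is less than one third of it. If the two samples are merged, the effect cancels.

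**$V=\rho,\,K^*,\,\phi$**

For light mesons no symmetry relates $u$ to $c^V$, but an inequality remains. Suppose that all $r_q$ are real and have the same sign. This holds for photon exchange and, in the approximation (2), at the $Z$ pole.

Since $\tilde S>0$, the expression

$$
(f,f')=\sum_q\sigma_q|r_q|\,B_0[f_q,f'_q](0)
$$

is a scalar product. By Eq. (20), $|d\sigma_{1,-1}/d^2\boldsymbol q_T|$ at $q_T=0$ equals $|(u,c^{\bar h})|$. The two norms can be expressed through observables.

- Apply Eq. (21) to $\bar hh$ pairs with both energy fractions equal to $z_h$. Since $\int_0^\infty J_2(x)\,dx/x=\frac12$, the norm $(c^{\bar h},c^{\bar h})$ equals $\big|\int d^2\boldsymbol q_T\cos2\phi\,N^{\bar hh}/(\pi q_T^2)\big|$, with the azimuthal integral done first.
- In momentum space, $B_0[u,u](0)$ is the convolution of $-e^{i(\phi_2-\phi_1)}u(k_1)u(k_2)$ with $S$. By positivity it is at most the convolution of $t(k_1)t(k_2)$ with $S$. Hence $(u,u)\le\max_q|r_q|\,N_T^{V\bar V}(0)$, where $N_T^{V\bar V}$ is the rate of $V\bar V$ pairs in which both mesons have energy fraction $z$ and helicity $\pm1$.

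The Cauchy–Schwarz inequality now gives

$$
\Big|\rho_{1,-1}(V)\,N^{Vh}\Big|^2_{q_T=0}\le\max_q|r_q|\;N_T^{V\bar V}(0)\;\bigg|\int\frac{d^2\boldsymbol q_T}{\pi q_T^2}\,\cos2\phi\;N^{\bar hh}(\boldsymbol q_T)\bigg| .\tag{29}
$$

Every quantity in Eq. (29) is measurable or known. In particular, a hadron which shows no Collins asymmetry cannot reveal the coherence, whatever the vector meson.

**Comparison with data**

The OPAL results [17] quoted in Ref. [1], for $|\cos\theta|<0.9$, are

$$
\begin{aligned}
\rho_{1,-1}(D^*)&=-0.039\pm0.016&&(z>0.5),\\
\rho_{1,-1}(\phi)&=-0.110\pm0.070&&(z>0.7),\\
\rho_{1,-1}(K^{*0})&=-0.090\pm0.030&&(z>0.3).
\end{aligned}\tag{30}
$$

These cuts do not involve the orientation of the opposite jet. The coherent term therefore vanishes, up to the corrections listed after Eq. (5).

For $D^*$, Eq. (1) gives $-0.124\pm0.004$ in this angular range. The measured value is about five standard deviations from that number and 2.4 from zero. The $\phi$ value is compatible with zero, and DELPHI found $\rho_{1,-1}$ consistent with zero for $\rho^0$, $K^{*0}$ and $\phi$ [18].

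The OPAL $K^{*0}$ value is three standard deviations from zero, and we do not explain it. If it is confirmed, it cannot be attributed to $q\bar q$ coherence at leading power. One would have to look at power corrections, or at a different mechanism such as the fragmentation of linearly polarized gluons [19] in three-jet events.

A direct test of coherence needs tagged pairs. The most promising case is continuum charm at the $B$ factories, where a model estimate finds the Collins asymmetry within reach [15]. One sample of $D^*\bar D$ and $D^*\bar D^*$ events would test Eq. (26) as a function of $q_c$, together with the signs and the factor $-3$ in Eq. (28).
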